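\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pt}{\widetilde{\P}_\eps}

\begin{document}

\title{Small nodal domains of a Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beliaev and Wigman proved that the volumes of the nodal domains of random band-limited functions have a limit law, and they found its support. We determine the exact asymptotics of this law at its left endpoint, and the shape of the corresponding domains, for every band and in every dimension. For a band of positive width the law vanishes like $t^{2/d}$, and small domains are random ellipsoids. For Berry's monochromatic wave the endpoint is the Faber--Krahn volume $t_0$. We give an explicit asymptotic equivalent for the proportion of domains of volume less than $(1+\eps)t_0$; in the plane its logarithm is asymptotic to $-\log^2(1/\eps)/(4\log\log(1/\eps))$. These domains are nearly balls, and we identify their Gaussian boundary fluctuations. Finally, we prove a Gumbel limit law for the smallest nodal domain of Berry's wave in a large window.
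\end{abstract}

\section{Introduction}

In 1977 Berry \cite{Berry} proposed an isotropic Gaussian solution of $\Delta F+F=0$ as a local model for eigenfunctions of chaotic systems. Its nodal domains, the connected components of $\{F\ne0\}$, have been much studied since. Bogomolny and Schmit \cite{BS} used a percolation model to predict their number and the frequency of large areas. Nazarov and Sodin \cite{NS1,NS2} proved that their number obeys a law of large numbers.

Beliaev and Wigman \cite{BW} then showed that the volumes of the nodal domains of random band-limited functions on a compact $d$-manifold have a universal limit distribution $\Psi$. It is the volume distribution of the typical nodal domain $Z$ of the Gaussian field on $\R^d$ whose spectral measure is uniform on $\{\alpha\le|\omega|\le1\}$, where $\alpha\in[0,1]$. Berry's wave is the case $\alpha=1$. They proved that the support of $\Psi$ begins at $0$ if $\alpha<1$. If $\alpha=1$, it begins at the volume $t_0$ of the ball with first Dirichlet eigenvalue $1$. This leaves three questions.
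\begin{enumerate}
\item[(Q1)] At what rate does $\Psi$ vanish at the left endpoint of its support?
\item[(Q2)] What does $Z$ look like when its volume is close to that endpoint?
\item[(Q3)] How close to $t_0$ is the smallest volume of a nodal domain of Berry's wave in a large window?
\end{enumerate}

To our knowledge, none of them has been answered. Apart from \cite{BW}, the closest work concerns lower bounds for the number of domains. Nazarov and Sodin \cite{NS1} create a domain by making the radial part of the wave dominate the rest, and Ingremeau and Rivera \cite{IR} obtain an explicit bound in this way. Elon, Gnutzmann, Joas and Smilansky \cite{EGJS} studied the area-to-perimeter ratio of the domains, largely numerically. We answer (Q1) and (Q2) for all $\alpha$ and all $d\ge2$, and (Q3) for all $d\ge2$. The following examples illustrate the results.

\begin{ex}[$\alpha<1$, Bargmann--Fock field]
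Theorem \ref{thm:general} gives $\Psi(t)\sim c\,t^{2/d}$ as $t\to0$, with an explicit $c>0$, and a random ellipsoid as limit shape. It applies equally to other measures of size, such as the diameter or the inradius.
\end{ex}

\begin{ex}[$\alpha=1$, $d=2$]
Theorem \ref{thm:mono} gives an asymptotic equivalent for $\Psi((1+\eps)t_0)$ in terms of an infinite product of Bessel values. In particular,
\[
\log\Psi((1+\eps)t_0)\sim-\frac{\log^2(1/\eps)}{4\log\log(1/\eps)}\qquad\text{as }\eps\to0 .
\]
The domain is nearly a disc, and its rescaled boundary converges to a log-correlated Gaussian field on the circle.
\end{ex}

\begin{ex}[$\alpha=1$, $d=2$, large window]
By Theorem \ref{thm:min}, the smallest nodal domain centred in $[0,R]^2$ has, with high probability, area
\[
t_0\Big(1+\exp\big(-(2+o(1))\sqrt{\log R\,\log\log R}\,\big)\Big),
\]
with Gumbel fluctuations.
\end{ex}

\begin{table}[ht]
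\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
band & endpoint & decay of $\Psi$ & limit shape & $\max_Z|F|$\\
\hline\hline
$\alpha<1$ & $0$ & polynomial & random ellipsoid & tends to $0$\\
\hline
$\alpha=1$ & $t_0$ & faster than any power & ball & tends to $\infty$\\
\hline
\end{tabular}
\caption{Small nodal domains in the two regimes.}
\end{table}

Several techniques are borrowed. In Section \ref{sec:general} we control a general size functional, in the spirit of \cite{HS}, by an inscribed ball and then use dominated convergence, as Bonnet \cite{Bonnet} does for Poisson hyperplane cells. In Section \ref{sec:mono} we use the stability theorem of Allen, Kriventsov and Neumayer \cite{AKN}, which strengthens that of Brasco, De Philippis and Velichkov \cite{BDV}. Lemma \ref{lem:volume} is a form of the classical second variation of the first eigenvalue at the ball, see \cite{DL}. The exponential tilting in Lemma \ref{lem:gauss} is standard for small deviations, see \cite{Lifshits}.

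Section \ref{sec:prelim} defines the typical domain and states the results that we quote. Section \ref{sec:general} treats general spectral measures, Section \ref{sec:mono} treats Berry's wave, and Section \ref{sec:min} treats its smallest domain.

\section{Preliminaries}\label{sec:prelim}

Let $d\ge2$. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $|D|$ for the volume of $D$. The uniform probability measure on $\S^{d-1}$ is $\sigma$. Positive constants $c,C$ may change from line to line.

Let $F$ be a centred stationary Gaussian field on $\R^d$ with covariance $C_F(x)=\int e^{i\langle x,\omega\rangle}\dint\mu(\omega)$. We assume that $\mu$ is a symmetric probability measure with finite moments of all orders, whose support spans $\R^d$. Then $F$ is smooth, and $\nabla F(0)$ is non-degenerate and independent of $(F(0),\nabla^2F(0))$. Let $p_0$ be the density of $\nabla F(0)$ at $0$, and let $\P^0$ be the law of $F$ given $\nabla F(0)=0$. Put $J=|\det\nabla^2F(0)|$.

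The weighted Kac--Rice formula states that, for Borel $g\colon C^2(\R^d)\to[0,\infty]$,
\begin{equation}\label{eq:KR}
\E\sum_{x\in[0,1)^d:\ \nabla F(x)=0}g\big(F(x+\cdot)\big)=p_0\,\E^0[J\,g(F)] .
\end{equation}
For bounded continuous weights this is \cite[Theorem 6.4]{AW}. The general case follows because both sides define finite Borel measures. The same theorem applies to $k$-tuples of critical points, on any open set of tuples where $(\nabla F(x_1),\dots,\nabla F(x_k))$ is non-degenerate.

The \emph{centre} of a bounded nodal domain is the lexicographically first point at which $|F|$ attains its maximum over the domain. Take the bounded domains with centre in $[0,1)^d$ and translate their centres to the origin. Let $\Theta$ be the intensity measure of the resulting collection of sets. If $D_0$ denotes the nodal domain containing $0$, then \eqref{eq:KR} gives
\begin{equation}\label{eq:Theta}
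\Theta(\cdot)=p_0\,\E^0\big[J\,\1(D_0\text{ is bounded with centre }0,\ D_0\in\cdot\,)\big].
\end{equation}
The total mass $c_{\rm NS}<\infty$ of $\Theta$ is the Nazarov--Sodin constant. If it is positive, the \emph{typical nodal domain} $Z$ has law $\Theta/c_{\rm NS}$. The expected number of domains of volume less than $t$ contained in $B_R$, divided by $|B_R|$, tends to $\Theta(|D|<t)$ by dominated convergence. Hence the law of \cite{BW} is
\[
\Psi(t)=\P(|Z|<t)=c_{\rm NS}^{-1}\,\Theta(|D|<t).
\]

For a bounded domain $\Omega$, let $\lambda_1(\Omega)$ be its first Dirichlet eigenvalue. Let $u_\Omega$ be the non-negative first eigenfunction of $L^2$ norm one, extended by zero.

\begin{thm}[Stable Faber--Krahn inequality \cite{AKN}]\label{thm:FK}
For each $r>0$ there is $c=c(d,r)>0$ such that every bounded domain $\Omega$ with $|\Omega|=|B_r|$ satisfies
\[
\lambda_1(\Omega)-\lambda_1(B_r)\ge c\inf_{z\in\R^d}\|u_\Omega-u_{B(z,r)}\|_{L^2(\R^d)}^2 .
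\]
\end{thm}

\begin{thm}[Remez inequality \cite{BG}]\label{thm:Remez}
Let $V\subset\R^d$ be a convex body and let $E\subset V$ have positive measure. Every real polynomial $p$ of degree at most $K$ satisfies $\sup_V|p|\le(4d|V|/|E|)^K\sup_E|p|$.
\end{thm}

\section{General spectral measure}\label{sec:general}

A \emph{size functional} of degree $k>0$ is a positive measurable function $\Sigma$ on bounded open neighbourhoods of $0$ which is increasing under inclusion and satisfies $\Sigma(tD)=t^k\Sigma(D)$. The \emph{shape} of $D$ is the compact set $\sk(D)=\Sigma(D)^{-1/k}\,\overline D$. Compact sets carry the Hausdorff metric.

Let $A$ be a random matrix with the law of $-\nabla^2F(0)$ given $F(0)=0$. When $A$ is positive definite, written $A\succ0$, put $E_A=\{x:\langle Ax,x\rangle<2\}$.

\begin{thm}\label{thm:general}
For every size functional $\Sigma$ of degree $k$ and every bounded continuous $g$,
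\[
\lim_{a\to0}\frac1{a^2}\int g(\sk(D))\,\1\big(\Sigma(D)^{1/k}<a\big)\dint\Theta(D)
=\sqrt{\frac2\pi}\,p_0\,\E\Big[\1(A\succ0)\,\frac{\det A}{\Sigma(E_A)^{2/k}}\,g(\sk(E_A))\Big].
\]
For $g=1$ the limit is finite. It is zero if and only if $\langle S\omega,\omega\rangle$ is constant on the support of $\mu$ for some non-zero positive semidefinite matrix $S$.
\end{thm}

When the limit is positive, dividing by the case $g=1$ gives the limit law of $\sk(Z)$ conditioned on $\Sigma(Z)^{1/k}<a$. This holds whenever the support of $\mu$ has interior points, and so for all $\alpha<1$.

\begin{proof}
Under $\P^0$ we can write $F=\xi C_F+G$. Here $\xi=F(0)$ is standard normal, and $G$ is an independent centred Gaussian field with $G(0)=0$ and $\nabla G(0)=0$. We may take $A=-\nabla^2G(0)$. In \eqref{eq:Theta}, use the symmetry $F\mapsto-F$ and substitute $\xi=a^2s$. The quantity under the limit becomes
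\begin{equation}\label{eq:scaled}
\sqrt{\frac2\pi}\,p_0\int_0^\infty e^{-a^4s^2/2}\,\E\big[J\,I_a\,g(\sk(D_0))\big]\dint s ,
\end{equation}
where everything is evaluated for the function $a^2sC_F+G$, and $I_a$ indicates that $D_0$ is bounded, has centre $0$ and satisfies $\Sigma(D_0)^{1/k}<a$.

We first dominate the integrand. Put $b=\Sigma(B_1)^{1/k}$ and $M=\sup_{B_1}\|\nabla^2G\|$, which has all moments. If $I_a=1$, then $D_0$ does not contain $B_{a/b}$, so the function has a zero in that ball. For $a<b$, Taylor's formula gives
\[
a^2s\le\frac{a^2}{2b^2}\,(M+Ca^2s).
\]
Thus $s\le M/b^2$ for all $a$ below a deterministic threshold. The integrand is therefore bounded by $CM^d\1(s\le M/b^2)$, which is integrable.

Now fix $s>0$ and $G$, and let $a\to0$. Then $J\to|\det A|$, so singular matrices $A$ contribute nothing. If $A$ has a negative eigenvalue, then $0$ is eventually not a local maximum, and $I_a=0$. Suppose that $A\succ0$. Locally in $C^2$,
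\[
a^{-2}(a^2sC_F+G)(ay)\to s-\tfrac12\langle Ay,y\rangle .
\]
For each $\delta\in(0,1)$ and all small $a$ it follows that
\[
(1-\delta)\sqrt s\,E_A\subset a^{-1}D_0\subset(1+\delta)\sqrt s\,E_A ,
\]
and that the rescaled function is strictly concave on the larger ellipsoid. Hence $0$ is the centre of $D_0$. By monotonicity and homogeneity of $\Sigma$, we get $\sk(D_0)\to\sk(E_A)$, and $I_a\to\1(s<\Sigma(E_A)^{-2/k})$ for all but one value of $s$. Dominated convergence in \eqref{eq:scaled} proves the formula and the finiteness of the limit.

The support of the law of $A$ is a linear space $V$ of symmetric matrices. The limit for $g=1$ vanishes exactly when $V$ contains no positive definite matrix. By separation, this means that $V^\perp$ contains a non-zero positive semidefinite $S$. Finally,
\[
\operatorname{Var}\operatorname{tr}(SA)=\int\langle S\omega,\omega\rangle^2\dint\mu-\Big(\int\langle S\omega,\omega\rangle\dint\mu\Big)^2 ,
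\]
so $S\in V^\perp$ exactly when $\langle S\omega,\omega\rangle$ is constant on the support of $\mu$.
\end{proof}

\section{Monochromatic spectral measure}\label{sec:mono}

From now on $\mu=\sigma$. Let $Y_{lm}$, $l\ge0$, $1\le m\le N_l$, be a real orthonormal basis of spherical harmonics in $L^2(\sigma)$, with $Y_{01}=1$ and $Y_{1m}(\theta)=\sqrt d\,\theta_m$. Recall that $N_l\sim2l^{d-2}/(d-2)!$ and $\sum_mY_{lm}^2=N_l$. With $\mathsf J_\nu$ the Bessel function of order $\nu$, put
\[
b_l(r)=\Gamma(d/2)\,(2/r)^{d/2-1}\,\mathsf J_{l+d/2-1}(r).
\]
We also regard $b_0$ as a radial function on $\R^d$; it equals $C_F$. The Funk--Hecke formula gives
\begin{equation}\label{eq:expansion}
F(r\theta)=\sum_{l,m}\xi_{lm}\,b_l(r)\,Y_{lm}(\theta)
\end{equation}
with independent standard normal $\xi_{lm}$. Write $\xi_l=(\xi_{lm})_m$. Then $F(0)=\xi_0$ and $\nabla F(0)=\xi_1/\sqrt d$. Thus $p_0=(d/2\pi)^{d/2}$, and under $\P^0$
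\[
F=\xi_0b_0+W ,
\]
where $W$ is the part of \eqref{eq:expansion} with $l\ge2$.

Let $j$ be the first positive zero of $b_0$, so that $\lambda_1(B_j)=1$ and $t_0=|B_j|$. The first zero of a Bessel function increases with the order. Hence $j>2$, and $b_l>0$ on $(0,j]$ for $l\ge1$. Put $\beta=b_1(j)=-b_0'(j)$ and
\[
\gamma_l=d-1+\frac{j\,b_l'(j)}{b_l(j)},\qquad q_l=\frac{d\,\gamma_l\,b_l(j)^2}{j^2\beta^2}.
\]
We check below that these numbers are positive for $l\ge2$. Finally, define
\[
\Pi(\eps)=\prod_{l\ge2}\Big(1+\frac{q_l}{\eps}\Big)^{-N_l/2},\qquad
n(\eps)=\sum_{l\ge2}\frac{N_l\,q_l}{q_l+\eps},
\]
\[
\Theta^*(\eps)=\sqrt{\frac2\pi}\,(2\pi d)^{-d/2}\,n(\eps)^{(d-1)/2}\,\Pi(\eps).
\]
We abbreviate $n=n(\eps)$ and $\Lambda=\log(1/\eps)$.

\begin{thm}\label{thm:mono}
As $\eps\to0$,
\[
\Theta\big(|D|<(1+\eps)t_0\big)\sim\Theta^*(\eps),
\qquad
\log\Theta^*(\eps)\sim-\frac{\Lambda^d}{2^{d-1}\,d!\,(\log\Lambda)^{d-1}} .
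\]
Moreover, conditionally on $|Z|<(1+\eps)t_0$, the following hold.
\begin{enumerate}
\item With probability tending to one, $Z=\{r\theta:\theta\in\S^{d-1},\ 0\le r<j+\rho(\theta)\}$ with $\sup|\rho|=o(1)$.
\item In the sense of joint convergence in law of any finite set of harmonic coefficients,
\[
\frac1j\sqrt{\frac{d\,n}{\eps}}\;\rho\ \longrightarrow\ \sum_{l\ge2}\sum_m\gamma_l^{-1/2}\,\zeta_{lm}\,Y_{lm},
\]
where the $\zeta_{lm}$ are independent and standard normal.
\item The maximum of $|F|$ on the domain, divided by $\sqrt n$, tends to $1$ in probability.
\end{enumerate}
\end{thm}

We will see that $n\to\infty$ and $\gamma_l=l+O(1)$. In particular, for $d=2$ the limit in the second statement is log-correlated.

\subsection{Monochromatic case: Volume of a nearly radial domain}

The functions $b_l$ satisfy
\[
(r^{d-1}b_l')'+r^{d-1}b_l=l(l+d-2)\,r^{d-3}b_l ,\qquad b_1=-b_0' .
\]
Hence $b_0''(j)=(d-1)\beta/j$ and $\gamma_1=0$. For $l\ge2$ the differential equation gives
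\[
j^{d-1}(b_l'b_1-b_lb_1')(j)=\big(l(l+d-2)-(d-1)\big)\int_0^jr^{d-3}b_lb_1\dint r>0 ,
\]
so $\gamma_l>\gamma_1=0$.

We can write $b_l(r)=a_lr^lh_l(r)$ with $a_l=2^{-l}\Gamma(d/2)/\Gamma(l+d/2)$. Here $|h_l|\le1$, and the Bessel series shows that $h_l\to1$ in $C^1$ on bounded sets. Therefore
\begin{equation}\label{eq:ql}
\gamma_l=l+O(1),\qquad q_l\ge c\,a_l^2j^{2l},\qquad \log q_l=-2l\log l+O(l)\qquad(l\ge2).
\end{equation}

For functions, $\|\cdot\|$ denotes the norm of $C^2(\overline B_{2j})$. Interior estimates give
\begin{equation}\label{eq:elliptic}
\|w\|\le C\sup_{B_{3j}}|w|\qquad\text{whenever }\Delta w+w=0\text{ on }\R^d .
\end{equation}
For a solution of the form $w=\sum_{l\ge2}\sum_mc_{lm}b_lY_{lm}$, put
\[
Q(w)=\sum_{l\ge2}q_l|c_l|^2=\frac{d}{j^2\beta^2}\int_{\S^{d-1}}\big((d-1)w^2+j\,w\,\partial_rw\big)(j\theta)\dint\sigma(\theta).
\]
The integral formula, together with \eqref{eq:ql} and \eqref{eq:elliptic}, yields
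\begin{equation}\label{eq:norms}
Q(w)\le C\|w\|^2,\qquad
\|w\|\le C\sum_{l\ge2}\sqrt{N_l}\,a_l(3j)^l|c_l|\le C\sum_{l\ge2}4^l\sqrt{q_l}\,|c_l| .
\end{equation}

\begin{lem}\label{lem:volume}
Let $w$ be as above, with $\|w\|$ sufficiently small, and let $f=b_0+w$. The nodal domain of $f$ containing $0$ is $D=\{r\theta:0\le r<j+\rho(\theta)\}$. Its centre is $0$, and $f$ has no other critical point in $B_j$. Moreover $|\det\nabla^2f(0)|=d^{-d}+O(\|w\|)$, and
\[
\rho(\theta)=\frac{w(j\theta)}\beta+O(\|w\|^2),\qquad \frac{|D|}{t_0}=1+Q(w)+O(\|w\|^3).
\]
\end{lem}

\begin{proof}
Fix $j'\in(j,2j)$ such that $b_0'(r)\le-cr$ on $[0,j']$. Since $w(0)=0$ and $\nabla w(0)=0$, we have $|\nabla w(x)|\le C\|w\|\,|x|$. For small $\|w\|$ it follows that $\partial_rf\le-cr/2$ on $B_{j'}$, while $f(0)=1$ and $f<0$ on $\partial B_{j'}$. This proves the statements about $D$ and the critical points, and shows that $\rho=O(\|w\|)$. The determinant estimate follows from $\nabla^2b_0(0)=-I/d$.

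Expand the equation $f((j+\rho)\theta)=0$, with $w$ and $\partial_rw$ evaluated at $j\theta$:
\[
0=-\beta\rho+\frac{(d-1)\beta}{2j}\rho^2+w+\rho\,\partial_rw+O(\|w\|^3).
\]
Solving for $\rho$ gives
\[
\rho=\frac w\beta+\frac{(d-1)w^2}{2j\beta^2}+\frac{w\,\partial_rw}{\beta^2}+O(\|w\|^3).
\]
Insert this into $|D|/t_0=\int(1+\rho/j)^d\dint\sigma$ and use $\int w(j\theta)\dint\sigma=0$. The quadratic terms add up to $Q(w)$.
\end{proof}

\subsection{Monochromatic case: A Gaussian computation}

Write $Q=Q(W)$. Lemma \ref{lem:volume} leads us to the measure
\[
M'_\eps=d^{-d}\,|\xi_0|^d\,\1(Q<\eps\xi_0^2)\,\P^0 .
\]
Let $\Phi(\eps)$ be its total mass. We compare $M'_\eps$ with the following probability measure $\Pt$. The $\xi_{lm}$ with $l\ge2$ are independent centred normal variables with variances $\eps/(\eps+q_l)$. Furthermore $\xi_1=0$ and $\xi_0=\pm\sqrt{Q/\eps+U}$, with an independent fair sign and an independent exponential variable $U$ of mean $2$.

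\begin{lem}\label{lem:gauss}
Put $L=\Lambda/(2\log\Lambda)$. As $\eps\to0$:
\begin{enumerate}
\item[(a)] $n\sim2L^{d-1}/(d-1)!$ and $\log\Pi(\eps)\sim-\Lambda L^{d-1}/d!$.
\item[(b)] If $n(\eps)\,(\eps'/\eps-1)\to2s\in\R$, then $\Theta^*(\eps')/\Theta^*(\eps)\to e^s$.
\item[(c)] $p_0\Phi(\eps)\sim\Theta^*(\eps)$, and the total variation distance between $M'_\eps/\Phi(\eps)$ and $\Pt$ tends to $0$. Also $\Pt(|\xi_0^2-n|>n^{2/3})\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:ql}, $\log(q_l/\eps)=\Lambda(1-l/L+o(1))$ uniformly for $2\le l\le2L$, and $\sum_{l>2L}N_lq_l/\eps\to0$. Thus $n\sim\sum_{l\le L}N_l\sim2L^{d-1}/(d-1)!$, and
\[
-\log\Pi(\eps)\sim\frac{\Lambda L^{d-1}}{(d-2)!}\int_0^1(1-x)\,x^{d-2}\dint x=\frac{\Lambda L^{d-1}}{d!}.
\]

(b) The ratio $n(\eps'')/n(\eps)$ always lies between $1$ and $\eps/\eps''$. It therefore tends to $1$ uniformly for $\eps''$ between $\eps$ and $\eps'$. Now integrate the identity $\mathrm d\log\Pi/\mathrm d\log\eps=n/2$.

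(c) The law of $W$ under $\P^0$ has density $\Pi(\eps)e^{Q/2\eps}$ with respect to its law under $\Pt$. Under $\P^0$, the variable $\xi_0^2$ has density $(2\pi y)^{-1/2}e^{-y/2}$. Substituting $y=Q/\eps+U$ gives the exact identity
\begin{equation}\label{eq:tilt}
M'_\eps=d^{-d}\sqrt{2/\pi}\;\Pi(\eps)\,|\xi_0|^{d-1}\,\Pt .
\end{equation}
Under $\Pt$, the variable $Q/\eps$ is a sum of independent squared standard normal variables with weights $q_l/(q_l+\eps)\le1$. Hence $\xi_0^2$ has mean $n+2$ and variance at most $2n+4$. Chebyshev's inequality gives the last claim. By Minkowski's inequality, each moment of $\xi_0^2/n$ is bounded. So $|\xi_0|^{d-1}/n^{(d-1)/2}\to1$ in $L^1(\Pt)$, and the other two claims follow from \eqref{eq:tilt}.
\end{proof}

\subsection{Monochromatic case: Small domains come from nearly radial waves}

It remains to show that Lemma \ref{lem:volume} accounts for almost all small domains. Since $\Phi(\eps)$ decays faster than every power of $\eps$, events of polynomially small probability cannot simply be discarded.

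Put $K=\lceil\Lambda/\sqrt{\log\Lambda}\,\rceil$. For all fixed $C>1$ and $p>0$, Stirling's formula and \eqref{eq:ql} give
\begin{equation}\label{eq:K}
C^K=\eps^{-o(1)},\qquad\sum_{l>K}C^l\Big(\sqrt{q_l}+\frac1{l!}\Big)=o(\eps^p).
\end{equation}
Let $Q_K=\sum_{2\le l\le K}q_l|\xi_l|^2$. We consider three events:
\begin{align*}
\Ac&=\{D_0\text{ is bounded with centre }0,\ |D_0|<(1+\eps)t_0\},\\
\Rc&=\{\xi_0\ne0,\ \|W\|\le\eps^{2/5}|\xi_0|\},\\
\Gc&=\{|\xi_l|\le2^l/\eps\text{ for all }l,\ \ |\partial^\nu F(0)|\le2^{|\nu|}/\eps\text{ for all multi-indices }\nu\}.
\end{align*}
All the $\xi_{lm}$ and $\partial^\nu F(0)$ are centred normal with variance at most $1$. A union bound gives $\P^0(\Gc^c)\le e^{-c/\eps^2}$ for small $\eps$. By Cauchy--Schwarz and Lemma \ref{lem:gauss},
\begin{equation}\label{eq:G}
\E^0\big[(J+|\xi_0|^d)\1_{\Gc^c}\big]=o(\Phi(\eps)).
\end{equation}
The next two lemmas are deterministic. They assume that $\nabla F(0)=0$ and that $\eps$ is small enough in terms of $d$.

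\begin{lem}\label{lem:coeff}
Suppose that $|\xi_0|\ge1$, $Q_K\le\eps\xi_0^2$, and $|\xi_l|\le2^l/\eps$ for all $l>K$. Then $\Rc$ holds and $Q\le Q_K+\eps^2$.
\end{lem}

\begin{proof}
Split the last sum in \eqref{eq:norms} at $K$. By \eqref{eq:K},
\[
\|W\|\le C4^K\sqrt\eps\,|\xi_0|+\frac C\eps\sum_{l>K}8^l\sqrt{q_l}\le\eps^{2/5}|\xi_0| .
\]
Similarly, $Q-Q_K\le\eps^{-2}\sum_{l>K}4^lq_l\le\eps^2$.
\end{proof}

\begin{lem}\label{lem:stability}
On $\Ac\cap\Gc$, either $\Rc$ holds or $\|F\|\le\eps$.
\end{lem}

\begin{proof}
We may assume that $\xi_0>0$. Put $u=F\1_{D_0}$, so that $0\le u\le\xi_0$. This is a first Dirichlet eigenfunction of $D_0$, and $\lambda_1(D_0)=1$. By the Faber--Krahn inequality, $\tau=(|D_0|/t_0)^{1/d}\ge1$. The domain $\tau^{-1}D_0$ has volume $t_0$ and first eigenvalue $\tau^2\le1+\eps$. We apply Theorem \ref{thm:FK} to it and scale back. Dilation by $\tau$ changes the Lipschitz function $b_0\1_{B_j}$ by $O(\eps)$ in $L^2$. So there are $z\in\R^d$ and $\kappa>0$ such that
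\begin{equation}\label{eq:L2}
\big\|u-\kappa\,b_0(\cdot-z)\1_{B(z,j)}\big\|_{L^2(\R^d)}\le C\sqrt\eps\,\kappa .
\end{equation}

Restricting \eqref{eq:L2} to small balls around $z$ and using $u\le\xi_0$, we obtain
\begin{equation}\label{eq:height}
\xi_0\ge(1-o(1))\,\kappa .
\end{equation}
In particular $\kappa\le2/\eps$ on $\Gc$. The function $u+\xi_0|x|^2/(2d)$ is subharmonic on $\R^d$. Indeed, its Laplacian in $D_0$ is $\xi_0-u\ge0$, and at every other point $u$ attains its minimum. Hence the mean of $u$ over $B_1$ is at least $\xi_0/2\ge\kappa/3$. By \eqref{eq:L2}, the ball $B(z,j)$ must meet $B_1$. Thus $|z|\le j+1$, and $B(z,j/2)\subset B_{3j}$.

We now pass from $u$ to $F$. Put $g=F-\kappa b_0(\cdot-z)$. By \eqref{eq:L2} and Chebyshev's inequality, $|u-\kappa b_0(\cdot-z)|\le C\sqrt\eps\,\kappa$ on a set $E\subset B(z,j/2)$ of measure at least $|B_{j/2}|/2$. On $E$ we then have $u>0$, hence $u=F$ and $|g|\le C\sqrt\eps\,\kappa$.

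The function $g$ is real analytic. All derivatives of $b_0$ are bounded by $1$, so $|\partial^\nu g(0)|\le3\cdot2^{|\nu|}/\eps$ on $\Gc$. By \eqref{eq:K}, its Taylor polynomial of degree $K$ differs from $g$ by at most $\eps^4$ on $B_{3j}$. Theorem \ref{thm:Remez} for this polynomial, followed by \eqref{eq:elliptic}, gives
\[
\|g\|\le C^K(\sqrt\eps\,\kappa+\eps^4)\le\eps^{9/20}\kappa+\eps^3 .
\]
If $\kappa<\eps^2$, then $\|F\|\le C\eps^2\le\eps$.

Otherwise $\|g\|\le\delta\kappa$ with $\delta=2\eps^{9/20}$. Evaluating $g$ at $0$ and using \eqref{eq:height} gives $b_0(z)\ge1-o(1)$, so $z=o(1)$. Since $\nabla F(0)=0$, we have $|\nabla b_0(z)|\le C\delta$, and therefore $|z|\le C\delta$. It follows that $|\xi_0-\kappa|\le C\delta\kappa$. Finally,
\[
W=g+\kappa\big(b_0(\cdot-z)-b_0\big)+(\kappa-\xi_0)b_0
\]
has norm at most $C\delta\kappa\le\eps^{2/5}\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
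Let $M_\eps=J\,\1_\Ac\,\P^0$. By \eqref{eq:Theta}, $\Theta(|D|<(1+\eps)t_0)$ is $p_0$ times the mass of $M_\eps$. After normalization, $M_\eps$ is the law of the field seen from the centre of the conditioned typical domain. We claim that
\begin{equation}\label{eq:TV}
\|M_\eps-M'_\eps\|_{\rm TV}=o(\Phi(\eps)),\qquad M_\eps(\Rc^c)=o(\Phi(\eps)).
\end{equation}

Since $n\to\infty$, Markov's inequality and Lemma \ref{lem:gauss} give
\begin{equation}\label{eq:smallQ}
\P^0(Q\le\eps)\le e^{1/2}\,\E^0e^{-Q/2\eps}=e^{1/2}\,\Pi(\eps)=o(\Phi(\eps)).
\end{equation}
If $\|F\|\le\eps$, then $J\le1$ and $\|W\|\le C\eps$, so $Q\le\eps$ by \eqref{eq:norms}. Hence Lemma \ref{lem:stability}, \eqref{eq:G} and \eqref{eq:smallQ} give $M_\eps(\Rc^c)=o(\Phi(\eps))$. Likewise $M'_\eps(|\xi_0|<1)\le\P^0(Q\le\eps)$, so Lemma \ref{lem:coeff} gives $M'_\eps(\Rc^c)=o(\Phi(\eps))$.

On $\Rc$ we apply Lemma \ref{lem:volume} to $w=W/\xi_0$. It shows that $J=(1+o(1))\,d^{-d}|\xi_0|^d$ uniformly, and that
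\[
\1(Q<\eps_-\xi_0^2)\le\1_\Ac\le\1(Q<\eps_+\xi_0^2),\qquad\text{where }\eps_\pm=\eps\pm C\eps^{6/5}.
\]
The restrictions of $M_\eps$ and $M'_\eps$ to $\Rc$ therefore differ in total variation by at most $\Phi(\eps_+)-\Phi(\eps_-)+o(\Phi(\eps_+))$. Since $n\eps^{1/5}\to0$, Lemma \ref{lem:gauss}(b,c) gives $\Phi(\eps_\pm)\sim\Phi(\eps)$. This proves \eqref{eq:TV}.

Both asymptotic formulas now follow from Lemma \ref{lem:gauss}. Moreover, the conditioned field is within $o(1)$ of $\Pt$ in total variation, and it satisfies $\Rc$ with probability tending to one. The first statement follows from Lemma \ref{lem:volume} and the third from Lemma \ref{lem:gauss}(c). On $\Rc$ we have $\rho(\theta)=W(j\theta)/(\beta\xi_0)+O(\eps^{4/5})$. So the coefficients of $j^{-1}\sqrt{dn/\eps}\,\rho$ of degrees $0$ and $1$ are $o(1)$, and those of degree $l\ge2$ equal
\[
\gamma_l^{-1/2}\,\frac{\sqrt n}{\xi_0}\,\sqrt{\frac{q_l}\eps}\;\xi_{lm}+o(1).
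\]
Under $\Pt$, the variables $\sqrt{q_l/\eps}\,\xi_{lm}$ are independent centred normal with variances tending to $1$. The sign of $\xi_0$ is independent of them, and $|\xi_0|/\sqrt n\to1$ in probability. This gives the second statement.
\end{proof}

\section{The smallest domain in a large window}\label{sec:min}

We keep $\mu=\sigma$. Let $V_R$ be the least volume of a bounded nodal domain with centre in $[0,R]^d$. For large $R$, let $\eps_R$ be the smallest solution of $R^d\,\Theta^*(\eps)=1$.

\begin{thm}\label{thm:min}
For every $s\in\R$, as $R\to\infty$,
\[
\P\Big(\frac{n(\eps_R)}2\Big(\frac{V_R-t_0}{t_0\,\eps_R}-1\Big)\ge s\Big)\to\exp(-e^s).
\]
Moreover,
\[
\log\frac1{\eps_R}\sim\big(d\cdot d!\,\log R\big)^{1/d}\Big(\frac2d\log\log R\Big)^{1-1/d}.
\]
\end{thm}

\begin{proof}
The second formula follows by inverting the logarithmic asymptotics in Theorem \ref{thm:mono}. Fix $s$ and put $\eps=\eps_R(1+2s/n(\eps_R))$. By Lemma \ref{lem:gauss}(b), $R^d\Theta^*(\eps)\to e^s$. It suffices to show that the number of domains with centre in $[0,R]^d$ and volume less than $(1+\eps)t_0$ converges to a Poisson variable of mean $e^s$. Put $\ell=K^{20d}$, and note that $\ell=o(R)$.

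We use the following bound twice. Let $G$ be a centred Gaussian field such that $F$ has the law of $G$ plus an independent centred field. Jensen's inequality, Gaussian concentration and a covering by unit balls give
\begin{equation}\label{eq:sup}
\E\sup_{B(x,\ell)}|G|\le\E\sup_{B_\ell}|F|\le C\sqrt{\log\ell}=o(n^{1/4}).
\end{equation}

\emph{Step 1: A finite-dimensional description.}
Let $\xi_{lm}(x)$ be the coefficients in \eqref{eq:expansion} of $F(x+\cdot)$, and let $X(x)$ be the vector of those with $l\le K$. It has at most $CK^{d-1}$ entries, and it determines $F(x)$, $\nabla F(x)$ and $\nabla^2F(x)$. Let $W_K$ denote the part of the expansion with $2\le l\le K$. Let $T$ be the set of coefficient vectors $X$ such that
\[
\xi_1=0,\quad Q_K<\eps\xi_0^2,\quad|\xi_0^2-n|\le n^{2/3},\quad\sup_{B_\ell}|W_K|\le n^{1/4},\quad|X|\le K^d .
\]
Call $x$ \emph{marked} if $X(x)\in T$.

Lemma \ref{lem:gauss}, \eqref{eq:sup} and Markov's inequality show that $\Pt(T)\to1$. So \eqref{eq:TV} and Lemma \ref{lem:gauss}(c) give
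\[
\E^0[J\1_{\Ac\cap T}]\sim\E^0[J\1_\Ac]\sim\Phi(\eps).
\]
On $T\cap\Gc$, Lemma \ref{lem:coeff} gives $\Rc$ and $Q<(\eps+\eps^2)\xi_0^2$. With Lemma \ref{lem:volume} and \eqref{eq:G}, this yields $\E^0[J\1_T]\le(1+o(1))\Phi(\eps+\eps^2)\sim\Phi(\eps)$. By \eqref{eq:KR}, marked points therefore have intensity $(1+o(1))\Theta^*(\eps)$. Their symmetric difference with the centres of the domains that we count has intensity $o(\Theta^*(\eps))$. We may thus count marked points instead.

\emph{Step 2: Distant points.}
Fix $k\ge1$; constants may now depend on $k$. By the spectral representation of $F$ and the Funk--Hecke formula, for $l,l'\le K$,
\begin{equation}\label{eq:cov}
\big|\E\,\xi_{lm}(x)\,\xi_{l'm'}(y)\big|
=\Big|\int e^{i\langle x-y,\omega\rangle}\,Y_{lm}Y_{l'm'}\dint\sigma\Big|
\le CK^d\,|x-y|^{-1/2}.
\end{equation}
The inequality is van der Corput's lemma in the polar angle, combined with $\|Y_{lm}\|_{C^1}\le CK^{d/2}$.

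Let $x_1,\dots,x_k$ be at mutual distances at least $\ell$. Each $X(x_i)$ is a standard normal vector. By \eqref{eq:cov}, their joint covariance matrix $\mathsf C$ satisfies $\|\mathsf C-I\|\le CK^{-8d}$. Hence $\det\mathsf C=1+o(1)$, and $\langle(\mathsf C^{-1}-I)v,v\rangle=o(1)$ for $v\in T^k$. On $T^k$ the joint density is thus $1+o(1)$ times the product of the marginal densities, uniformly. By the Kac--Rice formula, the $k$-point intensity of marked points at $(x_1,\dots,x_k)$ is
\begin{equation}\label{eq:kpoint}
(1+o(1))\,\Theta^*(\eps)^k .
\end{equation}

\emph{Step 3: No clusters.}
Call a marked point \emph{isolated} if there is no other marked point at distance less than $\ell$. Let $x_1,\dots,x_k$ be at mutual distances at least $2\ell$, and condition on $(X(x_i))_i=v\in T^k$. We claim that $x_1$ is isolated with conditional probability $1-o(1)$, uniformly. By stationarity, take $x_1=0$.

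Given $v$, each $\xi_{lm}(0)$ has variance at most $1$, and its mean has absolute value at most $\langle\mathsf C^{-1}v,v\rangle^{1/2}\le CK^d$. So the probability that $|\xi_l|>2^l/\eps$ for some $l$ is at most $C\eps^2K^{2d}\sum_lN_l4^{-l}=o(1)$. Outside this event, Lemmas \ref{lem:coeff} and \ref{lem:volume} show that $0$ is the only critical point in $B_j$.

The conditional mean of $F(y)$ is $\langle c(y),\mathsf C^{-1}v\rangle$, where $c(y)$ is the vector of covariances between $F(y)$ and the $X(x_i)$. Bessel's inequality gives $|c(y)|^2\le k$. For $y\in B_\ell$, the blocks of $c(y)$ with $i\ge2$ have norm at most $CK^{-8d}$ by \eqref{eq:cov}. Thus the conditional mean on $B_\ell$ is $\xi_0b_0+W_K+o(1)$. The centred remainder satisfies \eqref{eq:sup}. With conditional probability $1-o(1)$ we therefore have
\[
\sup_{j\le|y|<\ell}|F(y)|\le\Big(\sup_{r\ge j}|b_0(r)|+o(1)\Big)\sqrt n .
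\]
The supremum on the right is less than $1$, whereas $|F|=(1+o(1))\sqrt n$ at every marked point. This proves the claim.

\emph{Step 4: Factorial moments.}
Let $Y$ be the number of isolated marked points in $[0,R]^d$. They are at mutual distances at least $\ell$, so \eqref{eq:kpoint} gives
\[
\E\big[Y(Y-1)\cdots(Y-k+1)\big]\le(1+o(1))\big(R^d\Theta^*(\eps)\big)^k .
\]
For the reverse inequality, restrict the Kac--Rice integral to tuples at mutual distances at least $2\ell$. These have total volume $(1-o(1))R^{dk}$. By Step 3, requiring all $k$ points to be isolated changes \eqref{eq:kpoint} by a factor $1-o(1)$. So the $k$-th factorial moment of $Y$ tends to $e^{ks}$ for every $k$, and $Y$ converges to a Poisson variable of mean $e^s$.

Finally, Step 3 with $k=1$ shows that the expected number of non-isolated marked points in $[0,R]^d$ tends to $0$. Together with Step 1, this proves the theorem.
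\end{proof}

\end{document}
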